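\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BoA}{\mathbf{A}}
\newcommand{\BoC}{\mathbf{C}}
\newcommand{\BoZ}{\mathbf{Z}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Ev}{\mathfrak{Ev}}
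\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\ori}{\mathrm{or}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Gr}{Gr}

\title[Homology of Lie algebras of local functionals]{Homology of Lie algebras of local functionals and evolutionary vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Kontsevich, graph homology computes the homology of the Lie algebra of polynomial Hamiltonians without constant and linear terms, in the limit of infinitely many degrees of freedom. For a fixed number of degrees of freedom, no complete answer is known. In this paper, we solve the corresponding problem in the calculus of variations. We show that for local functionals of any fixed number of fields on affine $n$-space, with the Poisson bracket of any nonzero skew-adjoint differential operator, the homology is given by graph homology, with no passage to a limit. The orientation of the graphs depends on the parity of $n$. The result applies in particular to one field with the Gardner--Faddeev--Zakharov bracket. We also determine the homology of the Lie algebra of all local functionals, and we prove that the Lie algebra of evolutionary vector fields is acyclic. Finally, for odd $n$, we identify the primitive homology of positive weight with the top weight cohomology of the moduli spaces of curves.
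\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

The cohomology of the Lie algebra of formal vector fields in $N$ variables was computed by Gelfand and Fuks in 1970 \cite{GF70}. The same question for Hamiltonian vector fields turned out to be much harder. Gelfand, Kalinin and Fuks found unexpected classes in two variables \cite{GKF72}, Perchik showed that there are many more \cite{Per76}, and a full description is still missing.

The situation is better when the number of variables tends to infinity, since classical invariant theory then converts chains into graphs. This method gives the theorem of Loday--Quillen and Tsygan on infinite matrices \cite{LQ84,Tsy83}, its symplectic and orthogonal versions \cite{LP88}, and the stability theorem of Fuks \cite{Fuk83}. For Hamiltonians, it gives Kontsevich's description of the stable homology by a graph complex \cite{Kon93}. We refer to Conant--Vogtmann \cite{CV03} and Dotsenko \cite{Dot23} for the extensions to operads. All these results are statements about the limit, and they fail for finite $N$.

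In the formal calculus of variations \cite{GD75,Olv93}, the coordinates are replaced by $N$ functions $u^1,\dots,u^N$ of $n$ independent variables. Vector fields become \emph{evolutionary vector fields}, which are the generalized symmetries of the theory of differential equations. Hamiltonians become \emph{local functionals}. The basic example is the Lie algebra of functionals $\int f(x,u,u',\dots)\,dx$ of one field, with the bracket
\begin{equation}\label{eq:GFZ}
 \{F,G\}=\int\frac{\delta F}{\delta u}\,\frac{d}{dx}\frac{\delta G}{\delta u}\,dx
\end{equation}
introduced by Gardner \cite{Gar71} and Zakharov--Faddeev \cite{ZF71} for the Korteweg--de Vries equation. The Gelfand--Fuks problem for these Lie algebras is to determine their homology for a fixed number of fields. To our knowledge, it has not been solved in any case. The closest earlier work concerns their linear parts, which are Lie algebras of differential operators. Feigin and Tsygan treated infinite matrices of differential operators \cite{FT87}, and Feigin \cite{Fei88} and Shoikhet \cite{Sho98} studied the scalar case.

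In this paper, we solve this problem for every $n\geq1$ and $N\geq 1$. The answer does not depend on $N$: a single field already behaves like infinitely many. The heart of the argument is Proposition~\ref{prop:vanishing}, which takes the place of invariant theory.

\subsection{Main results}

Let $X\subseteq\BoA^n$ be a nonempty affine open subset, with $n\geq 1$, and let $D$ be its ring of differential operators. We fix $N\geq 1$ and a nonzero skew-adjoint operator $H\in\Mat_N(D)$. We let $\FF$ be the Lie algebra of polynomial local functionals of $N$ fields on $X$, with the bracket defined by $H$, and $\FF^{\geq2}\subset\FF$ be the subalgebra of functionals that are at least quadratic in the fields. A functional of degree $m$ in the fields has \emph{weight} $m-2$. We let $\Ev$ be the Lie algebra of polynomial evolutionary vector fields. Precise definitions are in \S\ref{sec:algebras}.

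For $b\geq2$, we let $\GC^b_n$ be the complex of connected graphs with first Betti number $b$ and with all valences at least three, graded by the number of vertices (\S\ref{sec:GC}). It only depends on the parity of $n$. For even $n$, it is the complex of \cite{Kon93}. For odd $n$, it is the version in which an orientation is an ordering of the edges.

\begin{theorem}[= Theorem~\ref{thm:graph}]\label{thm:main1}
Let $X=\BoA^n$. For every $N\geq1$ and every nonzero skew-adjoint $H$, there is an isomorphism of graded coalgebras
\[
 \rmH_*(\FF^{\geq2})\cong\Sym\Bigg(\bigoplus_{\substack{d>2n\\ d\equiv 3\ (\mathrm{mod}\ 4)}}\BoC[d]\ \oplus\ \bigoplus_{b\geq2}\rmH_*(\GC^b_n)[n(b+1)]\Bigg).
\]
The first sum has weight $0$, and the summand indexed by $b$ has weight $2b-2$. In particular, each $\rmH_d(\FF^{\geq 2})$ is finite dimensional.
\end{theorem}

For the bracket \eqref{eq:GFZ}, this takes the following form. We denote by $\CM_b$ the moduli space of smooth curves of genus $b$ and by $\grt_1$ the Grothendieck--Teichm\"uller Lie algebra.

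\begin{theorem}[= Corollary~\ref{cor:curves} + Corollary~\ref{cor:grt}]\label{thm:main2}
Let $X=\BoA^1$ and $b\geq 2$. The primitive part of $\rmH_d(\FF^{\geq2})$ of weight $2b-2$ is isomorphic to $\Gr^W_{6b-6}\rmH^{6b-4-d}(\CM_b,\BoC)$. For $d=2b+2$, it is dual to the weight $b$ part of $\grt_1$.
\end{theorem}

When linear and constant terms are allowed, the graphs cancel and very little remains.

\begin{theorem}[= Theorem~\ref{thm:ev} + Theorem~\ref{thm:full}]\label{thm:main3}
For all $X$, $N$ and $H$ as above, we have $\rmH_d(\Ev)=0$ for every $d>0$, and
\[
 \rmH_*(\FF)\cong\Sym\Big(\bigoplus_{j=1}^n\rmH^{n-j}_{\mathrm{dR}}(X)[j+2]\Big).
\]
In particular, for $n=1$, the Lie algebra $\FF$ has the homology of the $3$-sphere.
\end{theorem}

All these results follow from one comparison theorem (Theorem~\ref{thm:comparison}), which says that the Chevalley--Eilenberg complex is quasi-isomorphic to a complex of graphs decorated by multilinear functionals. The difference between the two complexes is governed by the homology of matching complexes, which is known by a theorem of Bouc \cite{Bou92}. We show that it vanishes by using the simplicity of $D^{\otimes m}\rtimes\BoC[\FS_m]$. This is the step that needs $n\geq 1$.

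The language for this comparison is that of Koszul complexes of modules over Brauer categories, in which Powell has related unstable Lie algebra homology to graph homology \cite{Pow25}. The idea of measuring finite $N$ effects by a resolution of the relations among invariants also occurs in gauge theory, see for instance \cite{Lee24}. Our treatment of bivalent and univalent vertices adapts standard arguments of \cite{Kon93,Wil15} to coefficients in $D$-modules.

We point out two limitations. Our functionals may depend explicitly on the independent variables, and we make no claim about the translation invariant subalgebras. Also, Theorem~\ref{thm:main1} is only proved for $X=\BoA^n$.

\subsection{Conventions and notation}
\begin{enumerate}
\item We work over $\BoC$. Complexes are graded homologically and the Koszul sign rule is in force. The shift $[d]$ raises degrees by $d$, and $\Sym$ is the graded symmetric coalgebra. Lie algebra homology is algebraic and has trivial coefficients.
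\item A direct sum over all finite sets $S$, possibly with some extra structure, is always taken modulo bijections. For example, $\bigoplus_SP(S)=\bigoplus_{m\geq0}P(\{1,\dots,m\})_{\FS_m}$.
\item Filtrations are increasing, exhaustive and bounded below, so that their spectral sequences converge.
\item Graphs may have loops and multiple edges. An edge is a pair of half-edges, and $S_v$ is the set of half-edges at the vertex $v$. For a finite set $S$, we write $\det S$ for the top exterior power of $\BoC^S$, placed in degree zero.
\end{enumerate}

\section{Local functionals and their gluing}

We recall the definitions of our Lie algebras and write their brackets in terms of multilinear functionals.

\subsection{The Lie algebras}\label{sec:algebras}

Let $\CV=\CO(X)[\partial^\alpha u^a : 1\leq a\leq N,\ \alpha\in\BoZ_{\geq0}^n]$ be the algebra of differential polynomials. The ring $D$ acts on $\CV$, with $\partial_1,\dots,\partial_n$ acting as total derivatives. We set $\FF=\CV/\sum_s\partial_s\CV$ and denote the projection by $\int$. The formal adjoint of a matrix differential operator $E$ is denoted by $E^*$. Since $H^*=-H$ and $H$ does not involve the fields, the formula
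\[
 \{F,G\}=\int\frac{\delta F}{\delta u}\cdot H\frac{\delta G}{\delta u}
\]
defines a Lie bracket on $\FF$ \cite[Chapter~7]{Olv93}. It preserves the weight.

An evolutionary vector field is an $\CO(X)$-linear derivation of $\CV$ commuting with the total derivatives. It is determined by the image $Q\in\CV^N$ of $u$, which is arbitrary. We realize $\Ev$ by functionals in the usual way. We double the number of fields by adding momenta $p^1,\dots,p^N$ and take $H=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then $Q\mapsto-\int p\cdot Q$ identifies $\Ev$ with the Lie algebra of functionals that are linear in the momenta.

From now on, $\fg$ is one of $\FF$, $\FF^{\geq2}$ and $\Ev$. When $\fg=\Ev$, the letter $u$ stands for the column of all $2N$ fields, and $H$ is the matrix above.

\subsection{Multilinear functionals}

For a finite set $S$, whose elements we call \emph{legs}, we take one copy $u_i$ of the column of fields for each $i\in S$. We let $\CV(S)$ be the space of differential polynomials that are linear in each $u_i$. We define $P(S)$ as follows.
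\begin{itemize}
\item For $\fg=\FF$, it is $\CV(S)/\sum_s\partial_s\CV(S)$.
\item For $\fg=\FF^{\geq2}$, it is the same space if $|S|\geq2$, and zero otherwise.
\item For $\fg=\Ev$, it is the subspace of $\CV(S)/\sum_s\partial_s\CV(S)$ spanned by the terms containing exactly one momentum.
\end{itemize}
Setting all the $u_i$ equal to $u$ gives $\fg=\bigoplus_SP(S)$.

In the first two cases, we put $\CD=\CE=\Mat_N(D)$. In the third, we let $\CD$ and $\CE$ be the block diagonal and the block off-diagonal matrices in $\Mat_{2N}(D)$. In all cases $H\in\CE$. The space $P(S)$ is a right $\CD^{\otimes S}$-module, where $a\in\CD$ acts on the leg $i$ by the substitution $u_i\mapsto au_i$. The space $P(\{i,j\})$ is identified with $\CE$ by
\[
 E\longmapsto[E]_{ij}\coloneqq\int u_i\cdot Eu_j\,.
\]

Every $f\in P(S\sqcup i)$ is uniquely of the form $\int u_i\cdot\delta_if$, where $\delta_if$ is a column of elements of $\CV(S)$. For $g\in P(T\sqcup j)$ and $E\in\CE$, we define the \emph{gluing}
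\begin{equation}\label{eq:gluing}
 f\circ^E_{ij}g\coloneqq\int\delta_if\cdot E\,\delta_jg=f|_{u_i=E\delta_jg}=g\circ^{E^*}_{ji}f\in P(S\sqcup T).
\end{equation}
The substitution formula shows that gluing commutes with the action of $\CD$ on the other legs. It also shows that gluings along the edges of a tree can be performed in any order. Acting by $a$ on the leg $i$ and by $a'$ on the leg $j$ has the effect of replacing $E$ by $aEa'^*$. Accordingly, we regard $\CE$ as a left $\CD\otimes\CD$-module by $(a\otimes a')E=aEa'^*$.

We write $\circ_{ij}=\circ^H_{ij}$. Then $f\circ_{ij}g=-g\circ_{ji}f$, and the bracket of $\fg$ is induced by $\sum_{i,j}f\circ_{ij}g$. Gluing to a quadratic functional is given by
\begin{equation}\label{eq:bivalent}
 f\circ_{ij}[E]_{jk}=f|_{u_i=HEu_k},\qquad [E]_{ij}\circ_{jk}[E']_{kl}=[EHE']_{il}\,.
\end{equation}

\subsection{Two lemmas on differential operators}

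\begin{lemma}\label{lem:unit}
Let $m\geq1$ and let $\varepsilon$ be a nonzero central idempotent of $\BoC[\FS_m]$. In the algebra $B_m=\CD^{\otimes m}\rtimes\BoC[\FS_m]$, the unit is a finite sum of elements
\[
 \beta\,\varepsilon\,(HE_1\otimes\dots\otimes HE_m),\qquad\beta\in B_m,\quad E_1,\dots,E_m\in\CE.
\]
In particular, we can write $1=\sum_ta_tHE_t$ with $a_t\in\CD$ and $E_t\in\CE$.
\end{lemma}
\begin{proof}
We first recall why $\Mat_N(D)^{\otimes m}\rtimes\BoC[\FS_m]$ is simple. The algebra $\Mat_N(D)^{\otimes m}$ is a matrix algebra over the ring of differential operators on $X^m$, so it is simple. Therefore, a nonzero ideal of the crossed product contains an element $\sum_\sigma a_\sigma\sigma$ which has the least possible number of nonzero terms and satisfies $a_1=1$. By minimality, this element commutes with every $\varphi\in\CO(X^m)$, that is $\varphi a_\sigma=a_\sigma\sigma(\varphi)$. Hence the principal symbol of $a_\sigma$ is killed by all the functions $\varphi-\sigma(\varphi)$. As $n\geq1$, the group $\FS_m$ acts faithfully on $X^m$, and so $a_\sigma=0$ for $\sigma\neq1$. Thus the ideal contains $1$.

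The elements in the statement span a two-sided ideal of $B_m$, because $H\CE$ is a right ideal of $\CD$ and $\varepsilon$ commutes with $\FS_m$. This ideal is nonzero since $H\neq0$. This proves the lemma for $\FF$ and $\FF^{\geq2}$. For $\Ev$, we have $H\CE=\CD$, so the ideal contains $\varepsilon$. It then meets the simple unital subalgebra $D^{\otimes m}\rtimes\BoC[\FS_m]$ nontrivially, and so it contains $1$.
\end{proof}

\begin{lemma}\label{lem:gluing}
Let $\fg=\FF$ or $\fg=\Ev$, and let $S\neq\varnothing$. Then gluing induces a quasi-isomorphism
\[
 \big(P(S\sqcup i)\otimes P(T\sqcup j)\big)\otimes^{\mathbf{L}}_{\CD\otimes\CD}\CE\longrightarrow P(S\sqcup T).
\]
\end{lemma}
\begin{proof}
Let $\fg=\FF$ and choose $s\in S$. By integration by parts, we can remove all derivatives from $u_s$ in a unique way. Let $\phi$ run over the monomials in the derivatives of the fields which are multilinear in the legs $S$ and in which $u_s$ is not differentiated. Then
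\[
 P(S\sqcup i)=\bigoplus_\phi\phi\cdot D^{1\times N}u_i,\qquad P(S\sqcup T)=\bigoplus_\phi\phi\cdot\CV(T).
\]
So $P(S\sqcup i)$ is projective as a module over $\CD$ acting on the leg $i$, and there are no higher Tor groups. The map $\delta_j$ identifies $P(T\sqcup j)$ with $\CV(T)^N$. The lemma then follows from $D^{1\times N}\otimes_{\CD}\CV(T)^N=\CV(T)$.

For $\Ev$, the bimodule $\CE$ is invertible and exchanges the two blocks of $\CD$. The same computation applies separately to the part of $P(S\sqcup i)$ in which the momentum is on a leg of $S$, and to the part in which it is on the leg $i$. It gives the parts of $P(S\sqcup T)$ in which the momentum is on a leg of $S$ and on a leg of $T$, respectively.
\end{proof}

\section{Comparison with the complex of decorated graphs}

In this section, we show that the Chevalley--Eilenberg complex of $\fg$ is quasi-isomorphic to a graph complex.

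\subsection{Decorated graphs}\label{sec:decorated}

For a finite set $S$, let $K(S)$ be the graded vector space whose part of degree $k$ is spanned by the exterior products
\[
 f_1\wedge\dots\wedge f_k,\qquad f_s\in P(S_s),\quad S=S_1\sqcup\dots\sqcup S_k.
\]
Such a product has weight $|S|-2k$. For a pair $e=\{i,j\}\subseteq S$, we define $c_e\colon K(S)\to K(S\smallsetminus e)$, of degree $-1$, by
\[
 c_e(f\wedge g\wedge y)=(f\circ_{ij}g)\wedge y
\]
if $i$ is a leg of $f$ and $j$ is a leg of $g$. It is zero if $i$ and $j$ are legs of the same factor. By the antisymmetry of $\circ_{ij}$, it does not depend on the order of $i$ and $j$. Since gluings can be performed in any order, $c_ec_{e'}=-c_{e'}c_e$ for disjoint pairs $e,e'$. The Chevalley--Eilenberg complex of $\fg$ is
\[
 C_*(\fg)=\bigoplus_SK(S),\qquad d=\sum_{e\subseteq S}c_e\,.
\]

A \emph{matching} of $S$ is a set $\mu$ of disjoint pairs in $S$. We write $S\smallsetminus\mu$ for the set of unmatched elements, and call $\mu$ \emph{perfect} if this set is empty. The \emph{complex of decorated graphs} is
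\[
 \CG=\bigoplus_{S,\ \mu\text{ perfect}}K(S),\qquad d(x,\mu)=\sum_{e\in\mu}(c_ex,\mu\smallsetminus e).
\]
An element of $\CG$ is a combination of graphs, whose vertices are the factors $f_s$ and whose edges are the pairs in $\mu$. The differential contracts the edges that are not loops. We have $\CG=\Sym\big(\bigoplus_{b\geq0}\CG^b\big)$, where $\CG^b$ is the subcomplex of connected graphs with first Betti number $b$. It has weight $2b-2$. The formula
\[
 \Phi\colon C_*(\fg)\to\CG,\qquad x\mapsto\sum_{\mu\text{ perfect}}(x,\mu)
\]
defines a morphism of differential graded coalgebras. It is the same map as in Kontsevich's theorem \cite{Kon93,CV03}.

\begin{theorem}\label{thm:comparison}
The morphism $\Phi$ is a quasi-isomorphism. Hence $\rmH_*(\fg)\cong\Sym\big(\bigoplus_{b\geq 0}\rmH_*(\CG^b)\big)$.
\end{theorem}

The proof occupies the rest of this section.

\subsection{Matching complexes}

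By a \emph{module} $L$, we mean a functor from finite sets and bijections to graded vector spaces, together with natural maps $\kappa_e\colon L(T)\to L(T\sqcup e)$ of degree $-1$, for $e$ a set with two elements, which anticommute for disjoint pairs. We associate to $L$ the complex
\begin{equation}\label{eq:T}
 \CT(L)=\bigoplus_{S,\ \mu}K(S)\otimes L(S\smallsetminus\mu),\qquad d=\sum_{e\in\mu}(c_e\otimes1+1\otimes\kappa_e).
\end{equation}
Here $\mu$ runs over all matchings of $S$, and both terms indexed by $e$ delete $e$ from $\mu$. The functor $\CT$ is exact. If $L(\varnothing)=\BoC$ and $L$ vanishes on nonempty sets, then $\CT(L)=\CG$.

Let $M(T)$ be spanned by the exterior products $e_1\wedge\dots\wedge e_i$ of disjoint pairs in $T$, placed in degree $-i$. It is a module for $\kappa_e=e\wedge-$. The operator $\delta=-\sum_{e\subseteq T}e\wedge-$, in which products of overlapping pairs are zero, has square zero and anticommutes with the $\kappa_e$. We write $M=\bigoplus_{r\geq0}M^r$, where $r=|T|-2i$ is the number of unmatched elements. Each $M^r$ is a module, and $\delta$ maps $M^r$ to $M^{r-2}$. We let $L^r$ be the homology of $\delta$ at $M^r$, which is again a module. Up to sign, $(M(T),\delta)$ is the augmented cochain complex of the matching complex of $T$.

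\begin{theorem}[Bouc {\cite{Bou92}}, see also {\cite{Wac03}}]\label{thm:bouc}
As a representation of $\FS_T$, the space $L^r(T)$ is the direct sum of the Specht modules indexed by the self-conjugate partitions of $|T|$ whose Durfee square has side $r$.
\end{theorem}

We only use the following consequences. First, $\CT(L^0)=\CG$. Second, $L^r(\varnothing)=0$ for $r>0$. Third, let $m=(r+1)^2$ and let $\varepsilon_r\in\BoC[\FS_m]$ be the central idempotent of the square partition of side $r+1$. By the branching rule, $\varepsilon_r$ acts by zero on $L^r(T)$ whenever $T\supseteq\{1,\dots,m\}$.

We equip $\CT(M)$ with the total differential $d+1\otimes\delta$.

\begin{lemma}\label{lem:resolution}
The map $\iota\colon C_*(\fg)\to\CT(M)$ that sends $x\in K(S)$ to the sum of the elements $x\otimes1$ over all matchings $\mu$ of $S$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
In $(d+1\otimes\delta)\iota(x)$, the terms coming from the $\kappa_e$ cancel those coming from $\delta$. The remaining terms give $\iota(dx)$, so $\iota$ is a morphism of complexes.

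We filter both sides by $|S|$. On the associated graded complexes, the operators $c_e$ disappear. It therefore suffices to consider, for a fixed $S$, the finite complex $Y=\bigoplus_\mu M(S\smallsetminus\mu)$ with differential $\sum_{e\in\mu}\kappa_e+\delta$, and to show that its homology is spanned by the cycle $\iota(1)=\sum_\mu 1$.

A basis vector of $Y$ determines the matching $\nu=\mu\cup\{e_1,\dots,e_i\}$. The first part of the differential preserves $\nu$, and $\delta$ enlarges it. For a fixed $\nu$, the first part gives the $|\nu|$-th tensor power of the acyclic complex $\BoC\to\BoC$. Only $\nu=\varnothing$ contributes, so the homology of $Y$ is one dimensional and lies in degree $0$. Since $0$ is the top degree of $Y$, the nonzero cycle $\iota(1)$ spans it.
\end{proof}

\subsection{The vanishing of the unstable part}

\begin{proposition}\label{prop:vanishing}
For $r>0$, the complex $\CT(L^r)$ is acyclic.
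\end{proposition}
\begin{proof}
We write $L=L^r$. For finite sets $A$ and $B$, we define a complex with marked legs
\[
 \CT_{A,B}=\bigoplus_{S,\ \mu}K(A\sqcup S)\otimes L\big(B\sqcup(S\smallsetminus\mu)\big).
\]
The sum is taken modulo bijections of $S$ only, and the differential is given by \eqref{eq:T}. The following operations commute with the differential up to sign, and so they act on homology.
\begin{enumerate}[(a)]
\item On the first factor: the action of $\CD^{\otimes I}\rtimes\BoC[\FS_I]$ for $I\subseteq A$, the operator $c_e$ for $e\subseteq A$, and the product with $[E]_{ij}$, which adds $i$ and $j$ to $A$.
\item On the second factor: the permutations of $B$, and the operator $\kappa_e$, which adds $e$ to $B$.
\item The map $t_I\colon\CT_{A\sqcup I,B\sqcup I}\to\CT_{A,B}$, which moves $I$ into $S$ and leaves it unmatched.
\end{enumerate}
They satisfy two relations. First, $t_I$ is invariant under a simultaneous permutation of $I$ in the two factors. A central idempotent of $\BoC[\FS_I]$ is invariant under $\sigma\mapsto\sigma^{-1}$. Therefore, it gives the same result after $t_I$ whether it acts on the first factor or on the second. Next, for a pair $e$, let $h\colon\CT_{A\sqcup e,B}\to\CT_{A,B}$ be the map which moves $e$ into $S$ and adds it to $\mu$. Then $dh-hd=c_e+t_e\kappa_e$, whence
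\begin{equation}\label{eq:homotopy}
 c_e=-t_e\kappa_e\quad\text{on }\rmH_*(\CT_{A\sqcup e,B}).
\end{equation}

Let $I\subseteq A$ be a nonempty subset and let $\varepsilon$ be a nonzero central idempotent of $\BoC[\FS_I]$. Let $I'=\{i'\}_{i\in I}$ and $I''=\{i''\}_{i\in I}$ be two further copies of $I$, and put $J=I'\sqcup I''$. We claim that every $y\in\rmH_*(\CT_{A,B})$ can be written as
\begin{equation}\label{eq:claim}
 y=t_J\big((1\otimes\varepsilon)z\big),\qquad z\in\rmH_*(\CT_{A\sqcup J,B\sqcup J}),
\end{equation}
where $\varepsilon$ acts on the second factor by permuting $I'$.

By Lemma~\ref{lem:unit}, the class $y$ is a sum of classes $y\beta\varepsilon\bigotimes_{i\in I}HE_i$, and it suffices to treat one of them. Let $y'$ be the class $y\beta\varepsilon$ with each leg $i\in I$ of the first factor renamed $i'$. By \eqref{eq:bivalent}, we have
\[
 y\beta\varepsilon\bigotimes_{i\in I}HE_i=\pm\Big(\prod_{i\in I}c_{\{i',i''\}}\Big)(y''),\qquad y''=\Big(\bigwedge_{i\in I}[E_i]_{i''i}\Big)\wedge y'\in\rmH_*(\CT_{A\sqcup J,B}).
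\]
Applying \eqref{eq:homotopy} once for each $i\in I$, we see that this class equals $t_J(z)$ with $z=\pm\big(\prod_{i}\kappa_{\{i',i''\}}\big)y''$. The class $y''$ is fixed by $\varepsilon$ acting on the legs $I'$ of the first factor. The same holds for $z$, because the $\kappa_e$ only act on the second factor. By the first relation, we may move $\varepsilon$ to the second factor. This proves \eqref{eq:claim}.

If $|A|\geq(r+1)^2$, we take $\varepsilon=\varepsilon_r$ in \eqref{eq:claim}. Since $\varepsilon_r$ acts by zero on $L$, we obtain $\rmH_*(\CT_{A,B})=0$ for all $B$. If $A$ is merely nonempty, we take $|I|=1$ and $\varepsilon=1$. We find that $\rmH_*(\CT_{A,B})$ is a quotient of $\rmH_*(\CT_{A\sqcup J,B\sqcup J})$ with $|J|=2$. By descending induction on $|A|$, the complex $\CT_{A,B}$ is acyclic whenever $A\neq\varnothing$.

It remains to remove the marked legs. For $p\geq0$, let $L_p$ be the module $T\mapsto L(T)\otimes\bigwedge^p\BoC^T$, where $\kappa_e$ acts on the exterior power through the inclusion $T\subset T\sqcup e$. The augmented chain complex of the simplex with vertex set $T$ is exact for $T\neq\varnothing$, and $L(\varnothing)=0$. We thus have an exact sequence of modules
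\[
 \cdots\to L_2\to L_1\to L_0=L\to0.
\]
For $p\geq1$, the complex $\CT(L_p)$ is the sign isotypic part of $\CT_{A,A}$ with $|A|=p$, and so it is acyclic. Hence $\CT(L)$ is quasi-isomorphic to the total complex of $\cdots\to\CT(L_2)\to\CT(L_1)$, which is acyclic by filtering by $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
The projection $M\to L^0$ induces a morphism $\pi\colon\CT(M)\to\CG$, and $\Phi=\pi\iota$. By Lemma~\ref{lem:resolution}, it suffices to show that $\pi$ is a quasi-isomorphism. We may fix the weight $w$. Consider an element of $\CT(M^r)$ with $k$ factors in $K(S)$ and $i$ pairs in $M^r(S\smallsetminus\mu)$. We have $2k+w=|S|=2|\mu|+2i+r$, so its degree is
\[
 k-i=|\mu|+(r-w)/2.
\]
The operator $d$ lowers $|\mu|$ by one, and $\delta$ lowers $r$ by two. Thus the weight $w$ part of $\CT(M)$ is, up to a shift, the total complex of a first quadrant double complex. Its homology with respect to $\delta$ consists of the weight $w$ parts of the complexes $\CT(L^r)$. These are acyclic for $r>0$ by Proposition~\ref{prop:vanishing}, and $\CT(L^0)=\CG$. The theorem follows.
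\end{proof}

\section{Bivalent vertices and derived tensor products}

In this section, we show that the chains of bivalent vertices in a decorated graph compute a derived tensor product over $\CD$.

\subsection{A resolution of the edge}

We set $\CB_q=\CD\otimes\CE^{\otimes q}\otimes\CD$ for $q\geq0$, and define
\begin{equation}\label{eq:bar}
 d(a_0|\cdots|a_{q+1})=\sum_{s=0}^q(-1)^s\,a_0|\cdots|a_sHa_{s+1}|\cdots|a_{q+1}\,.
\end{equation}
For $q=0$, this formula defines an augmentation $\CB_0\to\CE$. We regard $\CD$-bimodules as left $\CD\otimes\CD$-modules by means of the adjoint.

\begin{lemma}\label{lem:bar}
The complex $\CB$ is a free resolution of the $\CD\otimes\CD$-module $\CE$. Moreover, the complex $\bigoplus_{q\geq1}\CE^{\otimes q}$, whose differential is the alternating sum of the products $a_sHa_{s+1}$ of adjacent factors, is acyclic for $\fg=\FF^{\geq 2}$.
\end{lemma}
\begin{proof}
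We write $1=\sum_ta_tHE_t$ as in Lemma~\ref{lem:unit}. The map $a_0|a_1|\cdots\mapsto\sum_ta_t|E_ta_0|a_1|\cdots$ is a contracting homotopy for the augmented complex $\CB\to\CE$. When $\CD=\CE$, it is also one for the second complex.
\end{proof}

\subsection{Smoothing bivalent vertices}\label{sec:smoothing}

Let $F$ be a vector space depending functorially on a graph, for isomorphisms and edge contractions. We write $\CG^b\otimes F$ for the complex in which each decorated graph also carries an element of $F$. This construction is exact in $F$. We apply it to the cellular chains $C_0$, $C_1$ and to the homology $\rmH_1$ of the graph. The complex $\CG^b\otimes C_0$ consists of graphs with a distinguished vertex, the \emph{root}. The complex $\CG^b\otimes C_1$ consists of graphs with a distinguished directed edge, which is not contracted by the differential. We also allow a root to carry some \emph{free legs}, which belong to no edge.

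A vertex is \emph{essential} if it is a root or is not bivalent. A connected graph with an essential vertex is a subdivision of a unique \emph{reduced} graph $\Gamma$, all of whose vertices are essential. We denote by $V(\Gamma)$, $E(\Gamma)$ and $S(\Gamma)$ its sets of vertices, edges and half-edges, and we put
\[
 \ori_0(\Gamma)=\det V(\Gamma)\otimes\bigotimes_{e\in E(\Gamma)}\det e,\qquad
 \sfT_q(\Gamma)=\Tor_q^{\CD^{\otimes S(\Gamma)}}\Big(\bigotimes_{v\in V(\Gamma)}P(S_v),\bigotimes_{e\in E(\Gamma)}\CE\Big).
\]
The free legs are included in $S_v$ when $v$ is the root, but not in $S(\Gamma)$. The reversal of an edge acts on the corresponding copy of $\CE$ by $E\mapsto E^*$. By \eqref{eq:gluing}, gluing along an edge $e$ that is not a loop gives a map $\sfT_q(\Gamma)\to\sfT_q(\Gamma/e)$.

\begin{lemma}\label{lem:smoothing}
Consider one of the above complexes of connected decorated graphs, in which every graph has an essential vertex, and filter it by the number of essential vertices. Then the first page of the spectral sequence is
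\[
 E^1_{p,q}=\bigoplus_{\Gamma\text{ reduced},\ |V(\Gamma)|=p}\big(\ori_0(\Gamma)\otimes\sfT_q(\Gamma)\big)_{\Aut\Gamma}\,.
\]
If there are no univalent vertices, then $d^1$ is the sum of the gluing maps along the edges that are not loops.
\end{lemma}
\begin{proof}
Contracting an edge with a nonessential endpoint does not change the reduced graph, while contracting an edge between two essential vertices lowers the filtration. We choose an order of the vertices of $\Gamma$ and a direction on each of its edges. An edge subdivided $q$ times carries an element $[E_1]\wedge\dots\wedge[E_q]$ of $\CE^{\otimes q}$. By \eqref{eq:bivalent}, the contractions along this edge are the terms of \eqref{eq:bar}. So the subdivisions of $\Gamma$ form the complex
\[
 \Big(\bigotimes_vP(S_v)\Big)\otimes_{\CD^{\otimes S(\Gamma)}}\Big(\bigotimes_e\CB\Big),
\]
whose homology is $\sfT_*(\Gamma)$ by Lemma~\ref{lem:bar}.

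A permutation of the vertices acts with its sign. The reversal of an edge acts by an automorphism of $\CB$ which sends $a_0|a_1\in\CB_0$ to $a_1^*|a_0^*$. Since $H^*=-H$, this automorphism lifts the map $E\mapsto-E^*$ on $\CE$. These two signs account for $\ori_0(\Gamma)$. Finally, the contraction of an edge that is not subdivided is the augmentation $\CB\to\CE$ followed by gluing. In the absence of univalent vertices, it produces an essential vertex, which gives the description of $d^1$.
\end{proof}

\section{The homology of local functionals without linear terms}

In this section, $X=\BoA^n$ and $\fg=\FF^{\geq2}$.

\subsection{The graph complex}\label{sec:GC}

For a connected graph $\Gamma$, we put $\ori_n(\Gamma)=\ori_0(\Gamma)\otimes(\det\rmH_1(\Gamma))^{\otimes n}$. For $b\geq2$, we define
\[
 \GC^b_n=\bigoplus_\Gamma\ori_n(\Gamma)_{\Aut\Gamma}\,[\,|V(\Gamma)|\,],
\]
where $\Gamma$ runs over the connected graphs with first Betti number $b$ and all valences at least three. There are finitely many of them. The differential is the sum of the contractions of the edges that are not loops. To contract an edge, we order the vertices so that it goes from the first vertex to the second, we put the new vertex first, and we identify $\rmH_1(\Gamma)$ with $\rmH_1(\Gamma/e)$.

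\subsection{The contribution of a graph}

\begin{proposition}\label{prop:tor}
Let $\Gamma$ be a connected graph with first Betti number $b$, without free legs and with all valences at least two. Then $\sfT_q(\Gamma)=0$ for $q\neq n(b+1)$, and
\[
 \sfT_{n(b+1)}(\Gamma)\cong(\det\rmH_1(\Gamma))^{\otimes n},
\]
compatibly with isomorphisms of graphs and with gluing along edges that are not loops.
\end{proposition}
\begin{proof}
Neither $\sfT_q(\Gamma)$ nor the gluing maps involve $H$. The modules $P(S)$ and $\CE$ are obtained from those for $N=1$ by tensoring with one copy of the standard representation of $\Mat_N(\BoC)$, or of its dual, for each leg. By Morita equivalence, we may assume that $N=1$.

The algebra $D^{\otimes S}$ is the Weyl algebra of the symplectic vector space with basis $x_{i,s},\partial_{i,s}$, for $i\in S$ and $1\leq s\leq n$. For $S\neq\varnothing$, the elements $x_{i,s}-x_{j,s}$ and $\sum_{i\in S}\partial_{i,s}$ span a Lagrangian subspace $\Lambda_S$. The right module $P(S)$ is generated by $\int\prod_{i\in S}u_i$, which is killed by $\Lambda_S$. As the module induced from the trivial $\Sym\Lambda_S$-module is simple, it is isomorphic to $P(S)$. In the same way, the left module $\CE$ attached to an edge $e$ is induced from the trivial $\Sym\Lambda_e$-module. Its generator $1\in\CE$ is invariant under reversal.

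We put $P_\Gamma=\bigotimes_vP(S_v)$, with its generator $1_\Gamma$, and we put $\Lambda_V=\bigoplus_v\Lambda_{S_v}$ and $\Lambda_E=\bigoplus_e\Lambda_e$. Then $\sfT_*(\Gamma)$ is the homology of the Koszul complex $P_\Gamma\otimes\bigwedge^*\Lambda_E$.

Let $Z_\Gamma=\Lambda_V\cap\Lambda_E$. An element $\sum_i\lambda_ix_{i,s}$ lies in $Z_\Gamma$ if and only if the $\lambda_i$ sum to zero at each vertex and on each edge, that is, if they form a cycle of $\Gamma$. An element $\sum_i\lambda_i\partial_{i,s}$ lies in $Z_\Gamma$ if and only if the $\lambda_i$ are all equal. Therefore
\[
 Z_\Gamma=(\rmH_1(\Gamma)\oplus\BoC)\otimes\BoC^n,\qquad\dim Z_\Gamma=n(b+1),\qquad\det Z_\Gamma=(\det\rmH_1(\Gamma))^{\otimes n}.
\]
We write $\Lambda_E=Z_\Gamma\oplus\Lambda'$, and we choose a Lagrangian complement $\Lambda''$ of $\Lambda_V$ containing $\Lambda'$. The symplectic form identifies $\Lambda''/\Lambda'$ with the dual of $Z_\Gamma$. We have $P_\Gamma=\Sym\Lambda''$, on which $\Lambda'$ acts by multiplication and $Z_\Gamma$ acts by constant coefficient derivations killing $\Lambda'$. So the Koszul complex is the tensor product of the Koszul complex of a regular sequence and of the de Rham complex of an affine space. Its homology is the line $1_\Gamma\otimes\det Z_\Gamma$, in degree $\dim Z_\Gamma$.

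This description is clearly compatible with isomorphisms. Gluing along $e$ is computed on Koszul complexes by the map $f\otimes g\mapsto f\circ^1_{ij}g$ on $P_\Gamma$ together with the projection $\Lambda_E\to\Lambda_E/\Lambda_e$. The first map sends $1_\Gamma$ to $1_{\Gamma/e}$. The second restricts to the natural isomorphism $Z_\Gamma\to Z_{\Gamma/e}$. This gives the compatibility with gluing.
\end{proof}

\begin{corollary}\label{cor:higher}
For $b\geq2$, we have $\rmH_*(\CG^b)\cong\rmH_*(\GC^b_n)[n(b+1)]$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:smoothing} and Proposition~\ref{prop:tor}, the first page of the spectral sequence for $\CG^b$ is concentrated in the row $q=n(b+1)$, and this row is the complex $\GC^b_n$.
\end{proof}

\subsection{Polygons}

The graphs in $\CG^1$ are polygons. They have no essential vertex, so we treat them separately.

\begin{proposition}\label{prop:polygons}
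The space $\rmH_d(\CG^1)$ is one dimensional if $d>2n$ and $d\equiv3\pmod4$. It is zero otherwise.
\end{proposition}
\begin{proof}
We put $\Pi^+=\CG^1$ and $\Pi^-=\CG^1\otimes\rmH_1$. For a polygon, $\rmH_1\otimes\rmH_1$ is canonically trivial. The exact sequence $0\to\rmH_1\to C_1\to C_0\to\BoC\to0$ therefore gives exact sequences of complexes
\[
 0\to\Pi^\mp\to\Pi^\pm\otimes C_1\to\Pi^\pm\otimes C_0\to\Pi^\pm\to0.
\]
Cutting a polygon at its distinguished edge identifies $\Pi^\pm\otimes C_1$ with the coinvariants of an involution of the second complex of Lemma~\ref{lem:bar}. Hence it is acyclic, and we obtain long exact sequences
\[
 \cdots\to\rmH_{d-1}(\Pi^\mp)\to\rmH_d(\Pi^\pm\otimes C_0)\to\rmH_d(\Pi^\pm)\to\rmH_{d-2}(\Pi^\mp)\to\cdots.
\]

The only reduced rooted polygon has one vertex and one loop. Its nontrivial automorphism acts by $-1$ on both $\ori_0$ and $\rmH_1$. We apply Lemma~\ref{lem:smoothing}, carrying along the factor $\rmH_1$ in the case of $\Pi^-$, and then Proposition~\ref{prop:tor}. We find that $\rmH_*(\Pi^\pm\otimes C_0)$ equals $\BoC[2n+1]$ if $\pm1=(-1)^{n+1}$, and vanishes for the other sign.

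By induction on $d$, the long exact sequences now give $\rmH_d(\Pi^\pm)=0$ for $d\leq2n$. They then give $\rmH_{2n+1}(\Pi^\pm)\cong\rmH_{2n+1}(\Pi^\pm\otimes C_0)$, and $\rmH_d(\Pi^\pm)\cong\rmH_{d-2}(\Pi^\mp)$ for $d\geq2n+2$. So $\Pi^+$ has one class in each of the degrees $2n+1,2n+5,\dots$ if $n$ is odd, and in each of the degrees $2n+3,2n+7,\dots$ if $n$ is even.
\end{proof}

\begin{theorem}\label{thm:graph}
The coalgebra $\rmH_*(\FF^{\geq2})$ is the graded symmetric coalgebra on its primitive part. The latter is the direct sum of one line of weight $0$ in each degree $d>2n$ with $d\equiv3\pmod4$, and of the spaces $\rmH_*(\GC^b_n)[n(b+1)]$, of weight $2b-2$, for $b\geq2$. The homology is finite dimensional in each degree.
\end{theorem}
\begin{proof}
We have $\CG^0=0$, since every tree has a vertex of valence at most one. The first two statements then follow from Theorem~\ref{thm:comparison}, Proposition~\ref{prop:polygons} and Corollary~\ref{cor:higher}. The last one holds because $\GC^b_n[n(b+1)]$ is finite dimensional and lies in degrees greater than $n(b+1)$.
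\end{proof}

\section{Evolutionary vector fields and the full Poisson algebra}

In this section, $X$ is arbitrary and $\fg$ is $\FF$ or $\Ev$. The decorated graphs may now have univalent vertices.

\subsection{Rooted trees}

For a finite set $S$, we let $\CR(S)$ be the complex of decorated rooted trees whose root has the set of free legs $S$.

\begin{lemma}\label{lem:trees}
If $S\neq\varnothing$, then $\CR(S)$ is acyclic.
\end{lemma}
\begin{proof}
Let $R$ be the complex of undecorated rooted trees. Its edges are directed away from the root, an orientation is an ordering of the vertices, and the differential contracts the edges. It is acyclic: attaching a new root to the old one by an edge is a contracting homotopy.

Gluing along all the edges, while remembering the underlying tree, defines a morphism of complexes $\rho\colon\CR(S)\to P(S)\otimes R$. We filter both sides by the number of essential vertices and fix a reduced rooted tree $\Gamma$. By Lemma~\ref{lem:smoothing}, its contribution to the first page of the source is $\sfT_*(\Gamma)$. We compute this by contracting the edges at the root one after the other. The root always keeps its free legs, so Lemma~\ref{lem:gluing} applies at each step. Thus gluing identifies $\sfT_*(\Gamma)$ with $P(S)$, in degree $0$.

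In $R$, the subdivisions of an edge of $\Gamma$ form the complex $\CB$ for $\CD=\CE=\BoC$ and $H=1$, whose homology is $\BoC$ in degree $0$. So the contribution of $\Gamma$ to the first page of the target is also $P(S)$, and $\rho$ is an isomorphism on first pages. Hence $\rho$ is a quasi-isomorphism.
\end{proof}

\begin{proposition}\label{prop:core}
For $b\geq1$, the complex $\CG^b$ is acyclic.
\end{proposition}
\begin{proof}
The \emph{core} of a connected graph with $b\geq1$ is the subgraph that remains after repeatedly deleting the univalent vertices. The graph is recovered by replacing each vertex of its core by a rooted tree. Contracting an edge outside the core does not change the core, and contracting an edge of the core shortens it. We filter $\CG^b$ by the number of edges of the core. The associated graded complex is
\[
 \bigoplus_\Gamma\Big(\bigotimes_{v\in V(\Gamma)}\CR(S_v)\Big)_{\Aut\Gamma},
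\]
where $\Gamma$ runs over the cores. Each $S_v$ is nonempty, so this complex is acyclic by Lemma~\ref{lem:trees}.
\end{proof}

\subsection{Acyclicity of evolutionary vector fields}

\begin{theorem}\label{thm:ev}
We have $\rmH_d(\Ev)=0$ for all $d>0$.
\end{theorem}
\begin{proof}
The evolutionary vector field that rescales all the fields acts on the weight $w$ part of $\Ev$ by multiplication by $w$. A Lie algebra acts trivially on its own homology, so $\rmH_*(\Ev)$ has weight $0$. By Theorem~\ref{thm:comparison}, $\rmH_*(\CG^0)$ is a direct summand of $\rmH_*(\Ev)$ of weight $-2$, and so it vanishes. The other complexes $\CG^b$ are acyclic by Proposition~\ref{prop:core}. We conclude by Theorem~\ref{thm:comparison}.
\end{proof}

\subsection{The homology of all local functionals}

\begin{theorem}\label{thm:full}
There is an isomorphism of graded coalgebras
\[
 \rmH_*(\FF)\cong\Sym\Big(\bigoplus_{j=1}^n\rmH^{n-j}_{\mathrm{dR}}(X)[j+2]\Big),
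\]
and the primitive part has weight $-2$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:comparison} and Proposition~\ref{prop:core}, it suffices to compute $\rmH_*(\CG^0)$. Since a tree is contractible, we have an exact sequence
\[
 0\to\CG^0\otimes C_1\to\CG^0\otimes C_0\to\CG^0\to0.
\]
Cutting the distinguished edge identifies the first term with the coinvariants of an involution of $\CR(\{i\})\otimes\CR(\{j\})$. It is acyclic by Lemma~\ref{lem:trees}. The middle term is $\CR(\varnothing)$, and so $\rmH_*(\CG^0)\cong\rmH_*(\CR(\varnothing))$.

Let $\Omega(S)$ be the horizontal de Rham complex, whose term of degree $j$ is $\CV(S)\otimes\bigwedge^{n-j}\BoC^n$ and whose differential is given by the total derivatives. Its homology in degree $0$ is $P(S)$. If $s\in S$, then $\CV(S)$ is a free $\BoC[\partial_1,\dots,\partial_n]$-module on the subspace of elements in which $u_s$ is not differentiated. Hence $\Omega(S)$ is a resolution of $P(S)$ for $S\neq\varnothing$. On the other hand, $\rmH_j(\Omega(\varnothing))=\rmH^{n-j}_{\mathrm{dR}}(X)$.

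The substitutions $u_i=H\delta_jg$ commute with the total derivatives. We can therefore define a complex $\widetilde\CR$ of rooted trees in which the root is decorated by $\Omega$ instead of $P$. The map $\delta_*$ identifies $P(S\sqcup*)$ with $\CV(S)^N$, compatibly with these substitutions. So the complex of trees whose root is decorated by $\CV$ is a direct summand of $\CR(\{*\})$, and it is acyclic by Lemma~\ref{lem:trees}. The complex $\widetilde\CR$ is an iterated extension of finitely many shifted copies of it. Hence $\widetilde\CR$ is acyclic.

Let $\CR'$ be the kernel of the surjection $\widetilde\CR\to\CR(\varnothing)$, and filter it by the number of edges. In a tree with at least one edge, the root has at least one leg, so the corresponding graded piece is acyclic. Thus $\CR'$ is quasi-isomorphic to its part without edges, which is $\ker(\Omega(\varnothing)\to P(\varnothing))[1]$. We obtain
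\[
 \rmH_*(\CG^0)\cong\rmH_*(\CR')[1]\cong\bigoplus_{j=1}^n\rmH^{n-j}_{\mathrm{dR}}(X)[j+2].\qedhere
\]
\end{proof}

\begin{corollary}
The Lie algebras $\Ev$ and $\FF$ are perfect, and all their central extensions split. The same holds for $\FF^{\geq2}$ when $X=\BoA^n$.
\end{corollary}
\begin{proof}
By Theorems~\ref{thm:ev}, \ref{thm:full} and~\ref{thm:graph}, their homology vanishes in degrees $1$ and $2$.
\end{proof}

\section{Comparison with the cohomology of moduli spaces of curves}

In this section, $X=\BoA^n$ with $n$ odd. The exact sequence $0\to\rmH_1\to C_1\to C_0\to\BoC\to0$ identifies $\ori_n(\Gamma)$ with $\det E(\Gamma)$, compatibly with contractions \cite{CV03}. So $\GC^b_n$ is the complex $G^{(b)}$ of Chan, Galatius and Payne, in the version of \cite{CGP22} that allows loops, except that they place a graph with $v$ vertices in degree $v-b-1$. We use the following results, with complex coefficients.

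\begin{theorem}\label{thm:known}
Let $b\geq2$.
\begin{enumerate}
\item \textup{(Chan--Galatius--Payne \cite{CGP21,CGP22})} There are isomorphisms $\rmH_k(G^{(b)})\cong\Gr^W_{6b-6}\rmH^{4b-6-k}(\CM_b)$.
\item \textup{(Willwacher \cite{Wil15})} We have $\rmH_k(G^{(b)})=0$ for $k<0$, and $\rmH_0(G^{(b)})$ is dual to the weight $b$ part of $\grt_1$.
\item \textup{(Brown \cite{Bro12}, see \cite{CGP21})} The Lie algebra $\grt_1$ contains a free Lie algebra with one generator in each odd weight at least $3$. Consequently, $\dim\rmH_0(G^{(b)})>1.32^b+c$ for some constant $c$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:curves}
For $b\geq2$ and $k\in\BoZ$, the primitive part of $\rmH_{k+(n+1)(b+1)}(\FF^{\geq2})$ of weight $2b-2$ is isomorphic to $\Gr^W_{6b-6}\rmH^{4b-6-k}(\CM_b)$.
\end{corollary}
\begin{proof}
We have $\GC^b_n[n(b+1)]\cong G^{(b)}[(n+1)(b+1)]$. It remains to combine Theorem~\ref{thm:graph} with Theorem~\ref{thm:known}(1).
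\end{proof}

\begin{corollary}\label{cor:grt}
Let $n=1$, for instance with the bracket \eqref{eq:GFZ}. For $b\geq2$, the primitive homology of $\FF^{\geq2}$ of weight $2b-2$ lies in the degrees $2b+2\leq d\leq3b-1$. In degree $2b+2$, it is dual to the weight $b$ part of $\grt_1$. In particular, $\dim\rmH_{2b+2}(\FF^{\geq2})$ grows at least exponentially with $b$, and
\[
 \sum_{d\geq0}\dim\rmH_d(\FF^{\geq2})\,t^d=1+t^3+t^7+t^8+O(t^{10}).
\]
\end{corollary}
\begin{proof}
The upper bound on $d$ holds because a graph in $\GC^b_1$ has at most $2b-2$ vertices. The lower bound, the identification with $\grt_1$ and the growth follow from Theorem~\ref{thm:graph} and Theorem~\ref{thm:known}(2),(3). In degrees less than $10$, the primitive classes are those of weight $0$, in degrees $3$ and $7$, and those with $b=3$, in degree $8$. The latter form a line, since the weight $3$ part of $\grt_1$ is one dimensional. The class of degree $3$ is odd, so there are no other contributions below degree $10$.
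\end{proof}

\end{document}
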